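\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\G}{\mathcal G}
\newcommand{\Lie}{\mathcal L}
\newcommand{\gh}{\mathfrak g_h}
\newcommand{\gex}{\mathfrak g_{\mathrm{ex},\nu}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\dn}{\,d\nu}
\newcommand{\tnu}{\widetilde\nu}
\newcommand{\dtn}{\,d\widetilde\nu}
\newcommand{\tphi}{\widetilde\phi}
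\newcommand{\pair}[2]{\left\langle#1,#2\right\rangle}

\title{Weighted Fujiki--Donaldson Moment Maps\\ and the Lagrangian Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h$ be any smooth function on a closed connected symplectic manifold.
The Hamiltonians commuting with $h$ act on the space of all compatible
almost complex structures, whose symplectic form we weight by $e^h$.
Goto proved that this action has an equivariant moment map, with a density
involving the long-time average of a determinant phase.
We give a short proof of this theorem, including the explicit formula.
We lift the weighted volume to a flow-invariant measure on the bundle of
Lagrangian subspaces. The long-time average then becomes the integral of a
local expression against a measure that does not depend on the almost
complex structure. The moment map identity follows by differentiating under
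the integral sign, and equivariance follows from naturality.

We also give an elementary proof of Goto's criterion for the exact
volume-preserving group.
\end{abstract}

\section{Introduction}

By the work of Fujiki~\cite{Fujiki} and Donaldson~\cite{Donaldson}, the
Hermitian scalar curvature is a moment map for the Hamiltonian group acting
on compatible almost complex structures. Weighted versions were developed by
Lahdili~\cite{Lahdili} and Inoue~\cite{Inoue}, and a generalized K\"ahler
version by Apostolov, Streets and Ustinovskiy~\cite{ASU}. These versions
require the structures to be invariant under a symmetry determined by the
weight. In the weighted almost K\"ahler setting, Goto~\cite{Goto} recently
removed this requirement. The purpose of this paper is to simplify the proof
of his theorem.

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension
$2n$, and let $h\in C^\infty(M,\R)$. With the conventions of~\cite{Goto},
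put
\[
 dV=\frac{\omega^n}{n!},\qquad d\nu=e^h\,dV,\qquad
 \iota_{X_f}\omega=-df,\qquad \{f,g\}=X_f(g),
\]
and
\[
 \gh=\Bigl\{f\in C^\infty(M,\R):\{h,f\}=0,\ \int_Mf\dn=0\Bigr\}.
\]
The flows of time-dependent Hamiltonians in $\gh$ generate a group $G_h$.
It acts by pullback on the space $\A(M,\omega)$ of $\omega$-compatible
almost complex structures and preserves the symplectic form
\[
 \Omega_{h,J}(A,B)=\int_M\sigma_J(A,B)\dn,\qquad
 \sigma_J(A,B)=\frac12\tr(JAB).
\]
Let $\gh'$ be the continuous dual of $\gh$ for the $C^\infty$ topology.
A map $\mu:\A(M,\omega)\to\gh'$ is a \emph{moment map} if
\begin{equation}\label{eq:convention}
 D_J\pair{\mu(J)}f[A]=\Omega_{h,J}(A,\Lie_{X_f}J)\qquad(f\in\gh).
\end{equation}
We write $g_J=\omega(\cdot,J\cdot)$ and
$\Delta_J=\diver_{g_J}\grad_{g_J}$, and we denote the Hermitian scalar
curvature by $S_J$. Let $\phi_t$ be the flow of $X_h$, and let $a_J(T,x)$ be
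the phase of the polar determinant of $D\phi_T(x)$ relative to the canonical
connection. Its definition is recalled in Section~\ref{sec:polar}.

\begin{theorem}[{Goto \cite[Theorem 1.1]{Goto}}]\label{thm:weighted}
Let $h$ be any smooth weight. For each $J\in\A(M,\omega)$, the limit
$r_h^0(J)=\lim_{T\to\infty}a_J(T,\cdot)/T$ exists almost everywhere and lies
in $L^\infty(M,d\nu)$. The formula
\begin{equation}\label{eq:moment}
 \pair{\mu_h(J)}f
 =\int_Mf\bigl(S_J-\Delta_Jh-|dh|^2_{g_J}-2r_h^0(J)\bigr)\dn
\end{equation}
defines a moment map $\mu_h:\A(M,\omega)\to\gh'$. For each $f\in\gh$, the
function $J\mapsto\pair{\mu_h(J)}f$ is smooth, and
\begin{equation}\label{eq:equiv}
 \pair{\mu_h(\psi^*J)}f=\pair{\mu_h(J)}{f\circ\psi^{-1}}
 \qquad(\psi\in G_h).
\end{equation}
\end{theorem}

The proof in~\cite{Goto} shows that $a_J$ is almost additive and applies
Kingman's subadditive ergodic theorem. It then compares phases around
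rectangles of commuting flows, which shows that a Ricci cocycle is a
coboundary and leads to equivariance. A second comparison of phases, based
on the mixed curvature of a connection along paths in $\A(M,\omega)$,
gives~\eqref{eq:convention}.

We replace all of these steps by one formula. Let $\G\to M$ be the bundle of
Lagrangian subspaces $E\subset T_xM$. Since $\G$ is compact, $\nu$ lifts to
a flow-invariant measure $\tnu$ on $\G$. Let $\tr_{J,E}B$ be the trace over
$E$ of the bilinear form $g_J(B\cdot,\cdot)$. We show that
\begin{equation}\label{eq:closed}
 \pair{\mu_h(J)}f
 =\int_Mf\bigl(S_J-2\Delta_Jh-|dh|^2_{g_J}\bigr)\dn
  +\int_\G f\,\tr_{J,E}(\Lie_{X_h}J)\dtn(E).
\end{equation}
The right-hand side contains no limit, and $\tnu$ does not depend on $J$.
The differential of the first integral is the desired one, plus the extra
term $\int_Mf\sigma_J(A,\Lie_{X_h}J)\dn$. The differential of the second
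integral cancels this term, because $\tr_{J,E}$ is a primitive of $-\sigma$.
Equivariance is read off from~\eqref{eq:moment}, whose density is built from
$(\omega,h,J)$ without any choices. The proof relies on the unweighted
Fujiki--Donaldson identity and Birkhoff's ergodic theorem, and on no result
of~\cite{Goto}.

Several ingredients have a history. Asymptotic rotation numbers of
linearized flows go back to Ruelle~\cite{Ruelle}; see~\cite{CE} for a recent
treatment. Writing them as integrals over the Lagrangian Grassmannian
against an invariant measure is a known technique; see Novo, N\'u\~nez and
Obaya~\cite{NNO} and Contreras, Gambaudo, Iturriaga and
Paternain~\cite{CGIP}. The bound $n\pi/2$ in Section~\ref{sec:phase} comes
from the same norm estimate and eigenvalue argument as
\cite[Lemma 3.1]{Goto}. Shelukhin~\cite{Shelukhin} related the unweighted
moment map to the average Maslov quasimorphism. What we add is
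formula~\eqref{eq:closed} and the use of $\tnu$ to differentiate in $J$.

The paper~\cite{Goto} has a second, independent theorem, and naturality
shortens its proof as well. Let $M^{2n}$ be closed, connected and oriented,
with a positive volume form $\nu$. Let $\gex$ be the Lie algebra of vector
fields $v$ with $\iota_v\nu$ exact, and let $G_{\mathrm{ex},\nu}$ be the
group generated by its time-dependent flows. This group acts on each
connected component $\J_*$ of the space of almost complex structures
inducing the orientation. A moment map $\mu:\J_*\to\gex'$ is required to
satisfy $D_J\pair{\mu(J)}v[A]=\int_M\sigma_J(A,\Lie_vJ)\,\nu$.

\begin{theorem}[{Goto \cite[Theorem 1.2]{Goto}}]\label{thm:exact}
For $n>1$, the action of $G_{\mathrm{ex},\nu}$ on $\J_*$ has an equivariant
moment map with values in $\gex'$ exactly when the real first Chern class of
the structures in $\J_*$ is zero. The moment map is then given by
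\begin{equation}\label{eq:exact}
 \pair{\mu_{\mathrm{ex}}(J)}v=-2\int_M\Ric_{\nu,J}\wedge\alpha_v,
 \qquad d\alpha_v=\iota_v\nu .
\end{equation}
\end{theorem}

Sufficiency is due to Garc\'ia-Prada, Salamon and Trautwein~\cite{GST}.
In~\cite{Goto}, necessity is deduced from the computation of
$H^2_{\mathrm{cont}}(\gex,\R)$ by Janssens, Ryvkin and Vizman. We use a
local argument instead.

\subsection*{Organization of the paper}
Section~\ref{sec:framework} inserts the weight into the classical identity.
Section~\ref{sec:phase} expresses the long-time phase as an integral over
$\G$, and Section~\ref{sec:variation} differentiates that integral.
Theorem~\ref{thm:weighted} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:exact} proves Theorem~\ref{thm:exact} and is not needed for
Theorem~\ref{thm:weighted}.

\section{Geometric framework and a weighted identity}\label{sec:framework}

\subsection{Notation and known results}
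From now on we write $X=X_h$. Its flow $\phi_t$ preserves $\omega$, $h$,
$\nu$ and every $f\in\gh$. A tangent vector $A\in T_J\A(M,\omega)$
anticommutes with $J$, and the form $\omega(\cdot,A\cdot)$ is symmetric.

Let $\nabla$ be the Levi-Civita connection of $g=g_J$. The canonical
connection
\[
 \widehat\nabla=\nabla-\tfrac12J(\nabla J)
\]
preserves $g$ and $J$. The Ricci form and the Hermitian scalar curvature
are defined by
\[
 \rho_J=\tfrac12\tr\bigl(JR^{\widehat\nabla}\bigr),\qquad
 S_J\,dV=2\rho_J\wedge\frac{\omega^{n-1}}{(n-1)!}.
\]
We have $\grad h=-JX$. Since $\omega$ is coclosed, the map
$u\mapsto(\nabla_uJ)X$ has trace zero, so $\diver(JX)=\tr(J\nabla X)$.
Together with the torsion-freeness of $\nabla$, this gives the standard
formulas
\begin{equation}\label{eq:standard}
 \Delta_Jh=-\tr(J\nabla X),\qquad
 (\Lie_XJ)u=(\nabla_XJ)u+J\nabla_uX-\nabla_{Ju}X.
\end{equation}

We quote the unweighted theory in the following form.

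\begin{theorem}[{\cite[Theorem 2.6]{GST}}]\label{thm:GST}
Let $\varrho$ be a positive volume form on a closed connected oriented
$2n$-manifold $M$. Each almost complex structure $J$ inducing the
orientation has a Ricci form $\Ric_{\varrho,J}$. It is closed, represents
$2\pi c_1(TM,J)$, and is natural under diffeomorphisms. If
$\alpha\in\Omega^{2n-2}(M)$ and $\iota_v\varrho=d\alpha$, then
\begin{equation}\label{eq:GST}
 D_J\Bigl(-2\int_M\Ric_{\varrho,J}\wedge\alpha\Bigr)[A]
 =\int_M\sigma_J(A,\Lie_vJ)\,\varrho .
\end{equation}
If $\varrho=dV$ and $J\in\A(M,\omega)$, then $\Ric_{\varrho,J}=\rho_J$.
\end{theorem}

Taking $\varrho=dV$ and $\alpha=-F\omega^{n-1}/(n-1)!$ gives the classical
Fujiki--Donaldson identity
\begin{equation}\label{eq:FD}
 D_J\int_MFS_J\,dV\,[A]=\int_M\sigma_J(A,\Lie_{X_F}J)\,dV
 \qquad(F\in C^\infty(M,\R)).
\end{equation}

\subsection{Inserting the weight}
The next lemma is the usual computation of the weighted theory
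\cite{Lahdili,Inoue}, with the term containing $\Lie_XJ$ retained. Compare
also \cite[Lemma 6.1]{Goto}.

\begin{lemma}\label{lem:weight}
For every $f\in C^\infty(M,\R)$,
\[
 D_J\int_Mf\bigl(S_J-2\Delta_Jh-|dh|^2_{g_J}\bigr)\dn\,[A]
 =\Omega_{h,J}(A,\Lie_{X_f}J)+\int_Mf\,\sigma_J(A,\Lie_XJ)\dn .
\]
\end{lemma}

\begin{proof}
For a function $u$ and a vector field $Y$, we have
$(\Lie_{uY}J)v=u(\Lie_YJ)v+du(v)JY-du(Jv)Y$. Since $JAJ=A$, it follows that
\[
 \sigma_J(A,\Lie_{uY}J)=u\,\sigma_J(A,\Lie_YJ)+du(AY).
\]
Apply~\eqref{eq:FD} to $F=fe^h$, for which $X_F=e^hX_f+fe^hX$. The symmetry
of $\omega(\cdot,A\cdot)$ gives $dh(AX_f)=df(AX)$, so
\[
 D_J\int_MfS_J\dn\,[A]
 =\int_M\bigl(\sigma_J(A,\Lie_{X_f}J)+f\sigma_J(A,\Lie_XJ)
   +(2\,df+f\,dh)(AX)\bigr)\dn .
\]
Integration by parts and $\grad h=-JX$ give
\[
 \int_Mf\bigl(2\Delta_Jh+|dh|^2_{g_J}\bigr)\dn=\int_M(2\,df+f\,dh)(JX)\dn .
\]
This is linear in $J$, and its derivative is the last term of the preceding
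formula. Subtracting proves the lemma.
\end{proof}

\section{Lagrangian subspaces and the long-time phase}\label{sec:phase}

\subsection{The invariant measure and the Lagrangian trace}
Let $\pi:\G\to M$ be the bundle whose fiber $\G_x$ consists of the
Lagrangian subspaces of $T_xM$. It is a compact manifold and carries the
flow $\tphi_t(E)=D\phi_t(E)$, which covers $\phi_t$. We regard functions on
$M$ as functions on $\G$ through $\pi$.

\begin{lemma}\label{lem:measure}
There is a finite $\tphi_t$-invariant Borel measure $\tnu$ on $\G$ with
$\pi_*\tnu=\nu$.
\end{lemma}

\begin{proof}
This is the Krylov--Bogolyubov argument. Choose any compatible almost
complex structure, and integrate the $U(n)$-invariant probability measures
on the fibers against $\nu$. This gives a measure $m$ with $\pi_*m=\nu$.
The averages $m_T=\frac1T\int_0^T(\tphi_t)_*m\,dt$ also project to $\nu$,
and $(\tphi_s)_*m_T-m_T$ has total variation at most $2|s|\nu(M)/T$. Let
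$\tnu$ be any weak-$*$ limit point of $m_T$ as $T\to\infty$.
\end{proof}

We fix one such measure and use it for all $J$.

Let $J\in\A(M,\omega)$ and $E\in\G_x$. The $g_J$-orthogonal complement of
$E$ is $JE$, so an orthonormal basis $e_1,\dots,e_n$ of $E$ is a unitary
basis of $(T_xM,J)$. Let $\Pi_{J,E}$ be the projection onto $E$ along $JE$.
For an endomorphism $B$ of $T_xM$, set
\[
 \tr_{J,E}B=\tr(\Pi_{J,E}B)=\sum_jg_J(Be_j,e_j).
\]
Define a smooth function on $\G$ by
\begin{equation}\label{eq:k}
 k_J(E)=\tfrac12\bigl(\Delta_Jh-\tr_{J,E}(\Lie_XJ)\bigr).
\end{equation}

\subsection{The polar determinant phase}\label{sec:polar}
Fix $J$ and $x$. Let $U_t:T_xM\to T_{\phi_tx}M$ be parallel transport for
$\widehat\nabla$ along the orbit of $x$. It is unitary, so
\[
 \Phi_t=U_t^{-1}D\phi_t(x)
\]
is a symplectic automorphism of $T_xM$. Write $\Phi_t=P_t+Q_t$, where $P_t$
is complex-linear and $Q_t$ is antilinear. Then
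\begin{equation}\label{eq:norm}
 P_t\ \text{is invertible},\qquad \|P_t^{-1}Q_t\|<1.
\end{equation}
To see this, drop $t$ and let $*$ denote the adjoint for $g$. The symplectic
condition reads $\Phi^{-1}=-J\Phi^*J=P^*-Q^*$. The complex-linear part of
$\Phi\Phi^{-1}=I$ is therefore $PP^*-QQ^*=I$. Hence $P$ is invertible and
$(P^{-1}Q)(P^{-1}Q)^*=I-(P^*P)^{-1}<I$.

The phase $a_J(t,x)$ is the continuous argument of $\det_\C P_t$ with
$a_J(0,x)=0$. This is the function defined in \cite[Section 3.2]{Goto},
after the usual identification of $T_J^{1,0}M$ with $(TM,J)$.

\begin{proposition}\label{prop:phase}
For all $x\in M$, $E\in\G_x$ and $T\ge0$,
\begin{equation}\label{eq:phase}
 \Bigl|a_J(T,x)-\int_0^Tk_J(\tphi_tE)\,dt\Bigr|\le\frac{n\pi}2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $C$ be the antilinear isometry of $T_xM$ that fixes $E$ pointwise. The
map
\[
 \Psi_t=P_t+Q_tC=P_t\,(I+P_t^{-1}Q_tC)
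\]
is complex-linear and agrees with $\Phi_t$ on $E$. By~\eqref{eq:norm}, the
eigenvalues of $I+P_t^{-1}Q_tC$ lie in the open right half-plane. The sum of
their principal arguments is continuous in $t$, vanishes at $t=0$, and is
bounded by $n\pi/2$ in absolute value. Thus the continuous argument $b(t)$
of $\det_\C\Psi_t$ with $b(0)=0$ satisfies $|b(T)-a_J(T,x)|\le n\pi/2$. It
remains to show that $\dot b(t)=k_J(\tphi_tE)$.

A vector field $w=D\phi_t(x)v$ along the orbit satisfies
$\nabla_tw=\nabla_wX$. Hence
\[
 \widehat\nabla_tw=Nw,\qquad Nw:=\nabla_wX-\tfrac12J(\nabla_XJ)w,
\]
that is, $\dot\Phi_t\Phi_t^{-1}=U_t^{-1}NU_t$. On the subspace $\Phi_tE$
this operator agrees with $\dot\Psi_t\Psi_t^{-1}$. Let $e_1,\dots,e_n$ be an
orthonormal basis of $\tphi_tE$. The vectors $U_t^{-1}e_j$ lie in $\Phi_tE$
and form a unitary basis, so
\[
 \dot b=\Imag\tr_\C(\dot\Psi_t\Psi_t^{-1})
 =\sum_jg(Ne_j,Je_j)=\sum_jg(\nabla_{e_j}X,Je_j).
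\]
The last equality holds because $\nabla_XJ$ is skew-adjoint. Put
$q=\sum_jg(\nabla_{Je_j}X,e_j)$. Evaluating~\eqref{eq:standard} in the
orthonormal basis $(e_j,Je_j)$ gives
\[
 \Delta_Jh=\dot b-q,\qquad \tr_{J,\tphi_tE}(\Lie_XJ)=-\dot b-q .
\]
Subtracting, we obtain $\dot b=k_J(\tphi_tE)$.
\end{proof}

\subsection{The time average as a space average}
We use Birkhoff's theorem \cite[Chapter 1]{CFS} in this form: for a
measurable flow preserving a finite measure, the time averages of an
integrable function converge almost everywhere.

\begin{proposition}\label{prop:average}
The limit $r_h^0(J)=\lim_{T\to\infty}a_J(T,\cdot)/T$ exists $\nu$-almost
everywhere, and $|r_h^0(J)|\le\max|k_J|$. For every $f\in\gh$,
\begin{equation}\label{eq:average}
 \int_Mf\,r_h^0(J)\dn=\int_\G f\,k_J\dtn .
\end{equation}
\end{proposition}

\begin{proof}
Let $Z\subset M$ be the Borel set on which $a_J(T,\cdot)/T$ does not
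converge. By~\eqref{eq:phase}, $\pi^{-1}(Z)$ is the set on which the time
averages of $k_J$ do not converge. Birkhoff's theorem gives
$\nu(Z)=\tnu(\pi^{-1}(Z))=0$. Moreover, \eqref{eq:phase} gives
$|a_J(T,\cdot)|/T\le\max|k_J|+n\pi/(2T)$, which proves the bound.

Since $f$ and $\tnu$ are invariant under $\tphi_t$, integrating
\eqref{eq:phase} yields
\[
 \Bigl|\int_Mf\,\frac{a_J(T,\cdot)}T\dn-\int_\G f\,k_J\dtn\Bigr|
 \le\frac{n\pi}{2T}\int_M|f|\dn .
\]
Now~\eqref{eq:average} follows by dominated convergence.
\end{proof}

\section{Variation of the Lagrangian trace}\label{sec:variation}

Fix $x\in M$ and $E\in\G_x$. On the manifold of compatible complex
structures on $T_xM$, consider the one-form $\vartheta_J(A)=\tr_{J,E}A$.
The following fact is a standard property of the Siegel upper half-space.

\begin{lemma}\label{lem:primitive}
We have $d\vartheta=-\sigma$.
\end{lemma}

\begin{proof}
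Write $\Pi=\Pi_{J,E}$, and let $\dot\Pi_A$ be its derivative in the
direction $A$. Differentiating $\Pi e=e$ and $\Pi Je=0$ for $e\in E$ gives
$\dot\Pi_Ae=0$ and $\dot\Pi_AJe=-\Pi Ae$. Tangent vectors $A,B$ anticommute
with $J$, so in the basis $(e_j,Je_j)$ we have
\[
 J=\begin{pmatrix}0&-I\\I&0\end{pmatrix},\quad
 A=\begin{pmatrix}A_1&A_2\\A_2&-A_1\end{pmatrix},\quad
 B=\begin{pmatrix}B_1&B_2\\B_2&-B_1\end{pmatrix},\quad
 \dot\Pi_A=\begin{pmatrix}0&-A_1\\0&0\end{pmatrix}.
\]
Since $\vartheta=\tr(\Pi\,dJ)$, it follows that
\[
 d\vartheta(A,B)=\tr(\dot\Pi_AB-\dot\Pi_BA)=\tr(A_2B_1-A_1B_2)
 =-\tfrac12\tr(JAB).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:variation}
For every $f\in\gh$,
\[
 D_J\int_\G f\,\tr_{J,E}(\Lie_XJ)\dtn(E)\,[A]
 =-\int_Mf\,\sigma_J(A,\Lie_XJ)\dn .
\]
\end{proposition}

\begin{proof}
Let $J_s$ be a path with $J_0=J$ and $\dot J_0=A$. For $E\in\G_x$, consider
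the family $j(s,t)=(\phi_t^*J_s)_x$ of compatible complex structures on
$T_xM$. We have
\[
 \vartheta(\partial_tj)\big|_{t=0}=\tr_{J_s,E}(\Lie_XJ_s),\qquad
 \vartheta(\partial_sj)\big|_{s=0}=\tr_{\phi_t^*J,E}(\phi_t^*A)
 =\tr_{J,\tphi_tE}A .
\]
The last equality holds because $D\phi_t$ conjugates $\Pi_{\phi_t^*J,E}$ to
$\Pi_{J,\tphi_tE}$. By Lemma~\ref{lem:primitive},
$\partial_s\vartheta(\partial_tj)-\partial_t\vartheta(\partial_sj)
=-\sigma(\partial_sj,\partial_tj)$. At $s=t=0$ this reads
\[
 \frac d{ds}\Big|_{s=0}\tr_{J_s,E}(\Lie_XJ_s)
 =\frac d{dt}\Big|_{t=0}\tr_{J,\tphi_tE}A-\sigma_J(A,\Lie_XJ).
\]
Multiply by $f$ and integrate against $\tnu$. All terms are smooth on the
compact manifold $\G$, so the derivatives commute with the integral. The
integral $\int_\G f\,\tr_{J,\tphi_tE}A\dtn(E)$ does not depend on $t$,
because $f$ and $\tnu$ are invariant. The first term on the right therefore
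contributes zero, and the claim follows from $\pi_*\tnu=\nu$.
\end{proof}

\section{The weighted moment map}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
By Proposition~\ref{prop:average}, $r_h^0(J)$ exists and the density
\[
 m_h(J)=S_J-\Delta_Jh-|dh|^2_{g_J}-2r_h^0(J)
\]
is bounded. Hence $\mu_h(J)\in\gh'$.

\smallskip\noindent\emph{The differential condition.}
Substituting~\eqref{eq:average} and~\eqref{eq:k} into~\eqref{eq:moment}
gives~\eqref{eq:closed}. Both integrands in~\eqref{eq:closed} are smooth
functions of the point of integration and the $2$-jet of $J$, and both
measures are fixed finite measures on compact manifolds. So
$\pair{\mu_h(J)}f$ is smooth in $J$. Adding Lemma~\ref{lem:weight} and
Proposition~\ref{prop:variation} gives~\eqref{eq:convention}.

\smallskip\noindent\emph{Equivariance.}
Every $\psi\in G_h$ preserves $\omega$ and $h$. It therefore preserves $\nu$
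and commutes with $\phi_t$. It is also an isomorphism of almost K\"ahler
manifolds from $(M,\omega,\psi^*J)$ to $(M,\omega,J)$, so it matches their
canonical connections. Consequently the unitary map $D\psi(x)$ conjugates
the path $\Phi_t$ of $(\psi^*J,x)$ to the path $\Phi_t$ of $(J,\psi x)$, and
\[
 a_{\psi^*J}(T,x)=a_J(T,\psi x).
\]
The other terms of $m_h$ are natural as well, so
$m_h(\psi^*J)=m_h(J)\circ\psi$ almost everywhere. Changing variables
in~\eqref{eq:moment} gives~\eqref{eq:equiv}.
\end{proof}

\begin{remark}
The same argument proves~\eqref{eq:equiv} for every symplectomorphism that
preserves $h$. The measure $\tnu$ need not be unique, but
by~\eqref{eq:average} the value of~\eqref{eq:closed} does not depend on it.
\end{remark}

\begin{remark}
Two further statements of~\cite{Goto} follow. If $\Lie_XJ=0$, then
$k_J=\frac12\Delta_Jh$ is constant along orbits, and~\eqref{eq:phase} gives
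$r_h^0(J)=\frac12\Delta_Jh$. For general $J$,
differentiating~\eqref{eq:equiv} gives
\[
 \Omega_{h,J}(\Lie_{X_f}J,\Lie_{X_g}J)=-\pair{\mu_h(J)}{\{f,g\}}.
\]
By the local formula for the left-hand side in \cite[Section 6.2]{Goto},
this is equivalent to the coboundary representation of the Ricci cocycle,
\[
 \int_M\rho_J(X_f,X_g)\dn
 =\int_M\Bigl(\frac{S_J}2-r_h^0(J)\Bigr)\{f,g\}\dn .
\]
Here that representation is a consequence of the theorem and plays no part
in its proof.
\end{remark}

\section{Exact volume-preserving diffeomorphisms and invariant two-forms}
\label{sec:exact}

In this section $\nu$ is a positive volume form on a closed connected
oriented manifold $M$ of dimension $2n\ge4$. For
$\alpha\in\Omega^{2n-2}(M)$, define $v_\alpha\in\gex$ by
$\iota_{v_\alpha}\nu=d\alpha$. It is remarked in \cite[Section 2]{GST} that
in these dimensions one cannot subtract a nonzero closed two-form from the
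Ricci form and retain equivariance. We need this observation for forms with
distributional coefficients.

\begin{lemma}\label{lem:invariant}
A two-form $\eta$ with distributional coefficients that is invariant under
$G_{\mathrm{ex},\nu}$ is zero.
\end{lemma}

\begin{proof}
Work in a coordinate ball with $\nu=dx^1\wedge\dots\wedge dx^{2n}$. If $u$
is divergence-free on the ball, then $\iota_u\nu$ has a primitive. Cutting
off this primitive gives an element of $\gex$ that equals $u$ on any
prescribed smaller ball. Hence $\Lie_u\eta=0$ on the ball. For $i\ne j$,
take $u=\partial_j$ and $u=x^i\partial_j$ to obtain
\[
 0=\Lie_{x^i\partial_j}\eta-x^i\Lie_{\partial_j}\eta
  =dx^i\wedge\iota_{\partial_j}\eta .
\]
Given $j\ne k$, choose $i$ different from both. The coefficient of
$dx^i\wedge dx^k$ then gives $\eta_{jk}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
If the real first Chern class is zero, then $\Ric_{\nu,J}=d\lambda$ for a
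one-form $\lambda$, and~\eqref{eq:exact} equals $-2\int_M\lambda(v)\,\nu$.
It is thus independent of the choice of $\alpha_v$ and continuous in $v$.
By Theorem~\ref{thm:GST}, it is an equivariant moment map.

Conversely, let $\mu$ be an equivariant moment map. The continuous
functional
\[
 \eta_J(\alpha)=\pair{\mu(J)}{v_\alpha}+2\int_M\Ric_{\nu,J}\wedge\alpha
\]
on $\Omega^{2n-2}(M)$ is a two-form with distributional coefficients.
By~\eqref{eq:GST}, its derivative in $J$ vanishes, so $\eta_J=\eta$ is
constant on $\J_*$. Equivariance of $\mu$ and naturality of the Ricci form
give $\eta_{\psi^*J}(\psi^*\alpha)=\eta_J(\alpha)$ for
$\psi\in G_{\mathrm{ex},\nu}$. Thus $\eta$ is invariant, and $\eta=0$ by
Lemma~\ref{lem:invariant}. For closed $\alpha$ we have $v_\alpha=0$, and
therefore $\int_M\Ric_{\nu,J}\wedge\alpha=0$. Poincar\'e duality gives
$2\pi c_1(TM,J)=[\Ric_{\nu,J}]=0$ in $H^2(M;\R)$. The equation $\eta=0$ also
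shows that $\mu=\mu_{\mathrm{ex}}$.
\end{proof}

\end{document}
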